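\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Compressible fluids with memory]{Global weak solutions for compressible Navier--Stokes equations with fractional time-derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q30, 35R11, 76N10, 26A33.}
\keywords{Compressible fluids, Caputo derivative, memory, finite energy weak solutions.}

\begin{abstract}
We construct global finite energy weak solutions of the barotropic compressible Navier--Stokes system with a time-derivative of fractional type. The data can be large and can contain vacuum, and in dimension three every adiabatic exponent $\gamma>1$ is allowed. The result covers the Caputo derivative of any order $\alpha\in(0,1)$, as well as the classical derivative perturbed by an arbitrarily small fractional one.
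\end{abstract}

\maketitle

\section{Introduction}

\subsection{General compressible flows with memory}
This paper deals with the existence of global solutions, for data of any size, of the equations of a viscous gas whose balance laws have memory. The system under study is
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\DD\rho+\dv(\rho u)=0,\\
&\DD(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\gamma=\mu\Delta u+(\mu+\lambda)\nabla\dv u.
\end{aligned}\right.
\end{equation}
Here $\rho=\rho(x,t)\ge0$ is the density, $u=u(x,t)\in\R^N$ is the velocity, $\gamma>1$ is the adiabatic exponent, and the viscosities satisfy $\mu>0$ and $\nu:=2\mu+\lambda>0$. The operator $\DD$ is a nonlocal derivative in time, whose prototype is the Caputo derivative. It acts on the conserved quantities, that is, on mass and momentum.
\medskip

When $\DD=\partial_t$, the theory of weak solutions of \eqref{NS} is due to Lions \cite{Lio98} and to Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP01}, who reached the range $\gamma>3/2$ in dimension three. For smaller exponents the energy alone does not prevent $\rho u\otimes u$ from concentrating. Very recent preprints lower the threshold to $\gamma>4/3$ on the torus \cite{HPZ26} and to $\gamma>9/8$ in $\R^3$ \cite{LZ26}. The full range $\gamma>1$ is available for steady flows, see \cite{JZ11, PW15}.

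Fractional time-derivatives describe transport with long trapping times, see e.g. \cite{SBMB03}. For \emph{incompressible} fluids they have been widely studied, see \cite{CP15, ZP17} and the references therein, and various fractional models of compressible flow have been proposed, see e.g. \cite{KE22, Zha26}. On the analytical side, the closest work to ours is that of Li and Liu \cite{LL18}. They developed compactness criteria for Caputo derivatives and obtained weak solutions for a special case of the time-fractional compressible equations, in which the density is constant and the system becomes one of Burgers type. To our knowledge, for the system with variable density and pressure, the existence of global solutions with large data has remained open for every value of $\gamma$. We solve this problem, in dimensions two and three, for all $\gamma>1$.
\medskip

Let us describe the class of derivatives that we allow. We take $\kappa\ge0$ and a measurable function $J:(0,+\infty)\to[0,+\infty)$, and we set
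\begin{equation}\label{DER}
k(t):=\int_t^{+\infty}J(s)\,ds,\qquad \KK w(t):=\kappa w(t)+\int_0^tk(t-s)w(s)\,ds,\qquad \DD w:=\partial_t\KK(w-w_0),
\end{equation}
where $w_0$ is the initial datum of $w$. Our only hypothesis on the memory is that, for some $\alpha\in(0,1)$ and $c_0>0$,
\begin{equation}\label{SA}
\int_0^{+\infty}\min\{1,s\}\,J(s)\,ds<+\infty\qquad\text{and}\qquad J(s)\ge\frac{c_0}{s^{1+\alpha}}\quad\text{for all }s\in(0,1].
\end{equation}

The fluid occupies a bounded domain $\Omega\subset\R^N$, with $N\ge2$, and $u$ vanishes on $\partial\Omega$. No regularity of $\partial\Omega$ is needed. The initial data are measurable functions $\rho_0\ge0$ and $u_0$ of finite energy, namely
\begin{equation}\label{DATA}
E_0:=\int_\Omega\Big(\frac{\rho_0|u_0|^2}2+\frac{\rho_0^\gamma}{\gamma-1}\Big)dx<+\infty.
\end{equation}
We denote by $E(t)$ the same expression for $(\rho(t),u(t))$, and we let
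\[
a(u,v):=\int_\Omega\big(\mu\nabla u:\nabla v+(\mu+\lambda)\dv u\,\dv v\big)\,dx,
\]
so that $a(u,u)\ge\min\{\mu,\nu\}\|\nabla u\|_{L^2}^2$ on $H^1_0(\Omega;\R^N)$.

A \emph{finite energy weak solution} of \eqref{NS} is a pair
\[
0\le\rho\in L^\infty(0,+\infty;L^\gamma(\Omega)),\qquad u\in L^2_{\rm loc}([0,+\infty);H^1_0(\Omega;\R^N))
\]
such that, for a.e. $t>0$,
\begin{equation}\label{EN}
E(t)\le E_0\qquad\text{and}\qquad\KK(E-E_0)(t)+\int_0^ta(u,u)\le0,
\end{equation}
and such that, for all $\varphi\in C^1(\R^N)$ and $\Phi\in C^\infty_c(\Omega;\R^N)$ and for a.e. $t>0$,
\begin{equation}\label{WEAK}
\begin{split}
\int_\Omega\KK(\rho-\rho_0)(t)\,\varphi&=\int_0^t\!\!\int_\Omega\rho u\cdot\nabla\varphi,\\
\int_\Omega\KK(\rho u-\rho_0u_0)(t)\cdot\Phi+\int_0^ta(u,\Phi)&=\int_0^t\!\!\int_\Omega\big(\rho u\otimes u:\nabla\Phi+\rho^\gamma\dv\Phi\big).
\end{split}
\end{equation}
These are the equations in \eqref{NS}, integrated once in time.
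\medskip

We first give results for a general memory. We then apply them to:
\begin{itemize}
\item the Caputo derivative,
\item the sum of a classical and a fractional derivative,
\item tempered and distributed order derivatives.
\end{itemize}
The general existence statement reads as follows.

\begin{theorem}\label{MAIN}
Assume \eqref{SA}, \eqref{DATA} and
\begin{equation}\label{GAMMA}
\gamma>\max\Big\{1,\frac{N-1}2\Big\}.
\end{equation}
Then \eqref{NS} has a finite energy weak solution. Moreover, there exists $q>1$ such that $\rho^\gamma$ and $\rho|u|^2$ belong to $L^q(\Omega'\times(0,T))$ for all $\Omega'\Subset\Omega$ and $T>0$.
\end{theorem}

The data enter \eqref{WEAK} only in an integrated form. The next result says that they are in fact attained strongly, and that the gas does not leave the region which it initially occupies.

\begin{theorem}\label{PROP}
The solution constructed in Theorem~\ref{MAIN} conserves the total mass and satisfies
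\begin{equation}\label{INIT}
\rho(t)\to\rho_0\ \text{ in }L^\gamma(\Omega)\qquad\text{and}\qquad(\sqrt\rho\,u)(t)\to\sqrt{\rho_0}\,u_0\ \text{ in }L^2(\Omega),
\end{equation}
as $t\searrow0$ outside a set of measure zero. Also, $\rho(x,t)>0$ for a.e. $(x,t)$ such that $\rho_0(x)>0$ and $k(t)>0$.
\end{theorem}

Condition \eqref{GAMMA} gains one dimension with respect to the condition $\gamma>N/2$ of the Lions--Feireisl theory. The gain comes from the chain rule. For convex functions, the chain rule for $\DD$ holds up to a nonnegative remainder. This fact underlies the energy methods in \cite{Zac08, VZ15, LL18}, and the remainder is used as a source of time regularity in \cite{ACV16}. The kinetic energy is convex in $(\rho,\rho u)$, and its remainder is
\begin{equation}\label{REM}
\frac12\int_{-\infty}^t\int_\Omega\rho(x,s)\,|u(x,t)-u(x,s)|^2\,J(t-s)\,dx\,ds.
\end{equation}
Hence, in the norm weighted by the density, $u$ is close to its time averages. To control these averages it suffices to have a potential estimate for the pressure around points that do not move in time. Such an estimate follows as in the steady theory, from which we borrow the test functions (see \cite{FGS05, PS05, JZ11, PW15}).

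The memory also creates two difficulties in proving the compactness of the density, for which we rely on the effective viscous flux of \cite{Lio98} and on the oscillation bound of \cite{Fei01, FNP01}. First, the classical proof of the flux identity uses that $\partial_t$ is skew-adjoint, which is false for $\DD$. We avoid this by averaging the test function in time. Second, the equation for $\rho\log\rho$ contains a nonlinear memory term that we cannot identify under weak convergence. We handle it through the joint convexity of the relative entropy.

The lower bound in \eqref{SA} is essential to our argument, and we make no claim about the classical case $J=0$. We also do not address uniqueness, or the isothermal case $\gamma=1$.

\subsection{The case of the Caputo derivative}
For $\alpha\in(0,1)$, let
\[
\partial_t^\alpha w(t):=\frac1{\Gamma(1-\alpha)}\,\frac d{dt}\int_0^t\frac{w(s)-w_0}{(t-s)^\alpha}\,ds.
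\]
In the physical dimensions we obtain the following statement.

\begin{theorem}\label{CAP}
Let $N\in\{2,3\}$, $\alpha\in(0,1)$, $\gamma>1$ and $\DD=\partial_t^\alpha$. For all data as in \eqref{DATA}, system \eqref{NS} has a finite energy weak solution satisfying \eqref{INIT}. Its density is positive a.e. in $\{\rho_0>0\}\times(0,+\infty)$, and
\begin{equation}\label{MEAN}
\frac1T\int_0^Ta(u,u)\,dt\le\frac{E_0}{\Gamma(2-\alpha)\,T^\alpha}\qquad\text{for all }T>0.
\end{equation}
\end{theorem}

For comparison, in the constant density model of \cite{LL18} continuity at $t=0$ is obtained in $H^{-1}(\Omega)$, when $\alpha\ge\max\{1/2,N/4\}$.

\subsection{The case of the sum of a classical and a fractional derivative}
The operator $\partial_t+\beta\partial_t^\alpha$ models media in which matter switches between a mobile and an immobile state, see \cite{SBMB03}. Any positive amount of such memory gives the full range of exponents.

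\begin{theorem}\label{SUM}
Let $N\in\{2,3\}$, $\alpha\in(0,1)$, $\beta>0$, $\gamma>1$ and $\DD=\partial_t+\beta\partial_t^\alpha$. For all data as in \eqref{DATA}, system \eqref{NS} has a finite energy weak solution satisfying \eqref{INIT}.
\end{theorem}

\subsection{The cases of tempered and distributed order derivatives}
Since \eqref{SA} bounds $J$ from below only near the origin, the memory may fade quickly, and different orders may be superposed.

\begin{theorem}\label{TEMP}
Let $N\in\{2,3\}$, $\gamma>1$ and $\kappa\ge0$. Let $\DD$ be as in \eqref{DER}, with either
\[
k(t)=t^{-\alpha}e^{-\beta t}\qquad\text{or}\qquad k(t)=\int_{(0,1)}\frac{t^{-\sigma}}{\Gamma(1-\sigma)}\,d\varpi(\sigma),
\]
where $\alpha\in(0,1)$, $\beta>0$ and $\varpi\ne0$ is a finite positive measure on $(0,1)$. For all data as in \eqref{DATA}, system \eqref{NS} has a finite energy weak solution satisfying \eqref{INIT}.
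\end{theorem}

All the proofs are contained in the next section. After some auxiliary lemmas, we establish Theorems~\ref{MAIN} and~\ref{PROP}, and we finally verify \eqref{SA} in each of the examples.

\section{Proofs}

We write $Q_T:=\Omega\times(0,T)$ and $(v\otimes F):\nabla\Phi:=\sum_{i,l}v_iF_l\,\partial_l\Phi_i$. Functions are extended by zero outside their spatial domain. For a function $b$ of one variable we set
\[
b(y|z):=b(y)-b(z)-b'(z)(y-z)=\int_z^y(y-\xi)\,b''(\xi)\,d\xi.
\]
If $b$ is convex and $b''$ is singular at the origin, the integral defines $b(y|z)\in[0,+\infty]$ for all $y,z\ge0$. This quantity is linear and monotone with respect to $b''$.

If $w$ is smooth, bounded together with its derivative, and equal to $w_0$ for $t\le0$, Fubini's Theorem gives
\begin{equation}\label{MAR}
\int_0^t\!\!\int_0^{+\infty}\big(w(t')-w(t'-s)\big)J(s)\,ds\,dt'=\int_0^tk(t-s)\big(w(s)-w_0\big)\,ds.
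\end{equation}
Hence $\DD w(t)=\kappa w'(t)+\int_0^{+\infty}(w(t)-w(t-s))J(s)\,ds$, and for $b\in C^2$ we get the well known identity (see e.g. \cite{Zac08, VZ15})
\begin{equation}\label{CHAIN}
b'(w(t))\,\DD w(t)=\DD b(w)(t)+\int_0^{+\infty}b\big(w(t-s)\big|w(t)\big)J(s)\,ds.
\end{equation}
For $w=w(x,t)$, we denote the space integral of the last term by $\BB_b[w](t)$.

We discretize $\DD$ by the so-called L1 scheme (see e.g. \cite{LX07}). Given $\tau\in(0,1)$, let $I_0:=(-\infty,0]$ and $I_j:=((j-1)\tau,j\tau]$ for $j\ge1$. We identify a sequence $(w_j)_{j\ge0}$ with the step function equal to $w_j$ on $I_j$, and for $j\ge1$ we define
\[
Dw_j:=\sum_{i=0}^{j-1}c_{ji}(w_j-w_i),\qquad c_{ji}:=\frac\kappa\tau\,\mathbf 1_{\{i=j-1\}}+\frac1\tau\int_{I_j}\int_{I_i}J(t-s)\,ds\,dt.
\]
By \eqref{SA}, these coefficients are finite, $c_{j,j-1}>0$ and $c_{j0}\ge k(j\tau)$. If $F\ge0$ vanishes on the diagonal, then
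\begin{equation}\label{SUMINT}
\tau\sum_{i<j}c_{ji}F(w_i,w_j)\ge\int_{I_j}\int_0^{+\infty}F\big(w(t-s),w(t)\big)J(s)\,ds\,dt.
\end{equation}

\begin{lemma}\label{DISC}
{\rm(i)} The function $t\mapsto\int_0^tDw$ is the piecewise linear interpolation of $\KK(w-w_0)$ at the points $j\tau$, $j\ge0$.

{\rm(ii)} Let $A\ge0$ and suppose that $Dw_j\le A$ for $1\le j\le n$. Then $k(n\tau)(w_n-w_0)\le A$. If $A=0$, then $w_n\le w_0$.

{\rm(iii)} Let $w^\tau$ be uniformly bounded scalar step functions such that, as $\tau\to0$, $w^\tau_0\to w_0$ and $w^\tau\to w$ weakly-$*$ in $L^\infty(0,+\infty)$. Then $\int_0^tDw^\tau\to\KK(w-w_0)(t)$ weakly-$*$ in $L^\infty(0,T)$, for all $T>0$.
\end{lemma}

\begin{proof}
Formula \eqref{MAR} also holds for step functions. Using it at $t=j\tau$, and noticing that the terms with $\kappa$ telescope, we obtain (i).

As for (ii), let $w_j$ be the largest of $w_0,\dots,w_n$. We can assume that $j\ge1$, and then $A\ge Dw_j\ge c_{j0}(w_j-w_0)\ge k(n\tau)(w_n-w_0)$. If $A=0$, each term is bounded by a convex combination of the previous ones, and so $w_n\le w_0$.

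To prove (iii), we use (i). The functions $k*(w^\tau-w_0^\tau)$ are locally equicontinuous and converge pointwise to $k*(w-w_0)$, so their interpolations converge as well. The remaining part is $\frac\kappa\tau\int_{t-\tau}^t(w^\tau-w_0^\tau)$, which converges weakly-$*$ to $\kappa(w-w_0)$.
\end{proof}

The next result is an elementary version of the trace inequality of Adams \cite{Ada71}.

\begin{lemma}\label{TRACE}
Let $\theta>1$, $\beta>\theta(N-2)$ and $f\ge0$. Then, for all $v\in H^1_0(\Omega)$,
\[
\int_\Omega f\,|v|^{2\theta}\le C\,\|\nabla v\|_{L^2}^{2\theta}\,\sup_{y\in\Omega}\int_\Omega\frac{f(x)}{|x-y|^\beta}\,dx.
\]
\end{lemma}

\begin{proof}
For a.e. $x$ we have $|v(x)|\le C\int_\Omega|\nabla v(y)|\,|x-y|^{1-N}dy$. We write the integrand as
\[
\Big(\frac{|\nabla v(y)|^2}{|x-y|^\beta}\Big)^{\frac1{2\theta}}\cdot|\nabla v(y)|^{\frac{\theta-1}\theta}\cdot|x-y|^{1-N+\frac\beta{2\theta}}.
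\]
The last factor is bounded in $L^2(\Omega)$, since $\beta>\theta(N-2)$. H\"older's inequality with exponents $2\theta$, $\frac{2\theta}{\theta-1}$ and $2$ gives
\[
|v(x)|^{2\theta}\le C\,\|\nabla v\|_{L^2}^{2\theta-2}\int_\Omega\frac{|\nabla v(y)|^2}{|x-y|^\beta}\,dy.
\]
It remains to multiply by $f(x)$ and integrate.
\end{proof}

\begin{lemma}\label{INTERP}
Let $Q$ have finite measure, $\sigma>0$, $\theta>1$ and $f\ge0$. Suppose that for each $h\in(0,1]$ one has $f\le f_h+F_h$, with $\|f_h\|_{L^1(Q)}\le Ah^\sigma$ and $\|F_h\|_{L^\theta(Q)}\le Ah^{-2}$. Then $\|f\|_{L^q(Q)}\le C$, where $q>1$ depends only on $\sigma$ and $\theta$, and $C$ also depends on $A$ and $|Q|$.
\end{lemma}

\begin{proof}
For $z\ge1$ we have $|\{f>2z\}|\le Ah^\sigma z^{-1}+A^\theta h^{-2\theta}z^{-\theta}$. The choice $h:=z^{-\frac{\theta-1}{\sigma+2\theta}}$ bounds this by $Cz^{-1-\frac{\sigma(\theta-1)}{\sigma+2\theta}}$, and the claim follows.
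\end{proof}

We will also use two classical facts. If $B$ is a ball, $q\in(1,+\infty)$ and $f\in L^1(B)$, then
\begin{equation}\label{NECAS}
\|f\|_{L^q(B)}\le C\big(\|\nabla f\|_{W^{-1,q}(B)}+\|f\|_{L^1(B)}\big).
\end{equation}
This is the dual form of Bogovski\u{\i}'s Theorem, see \cite[Section~III.3]{Gal11}. Furthermore, if $\omega_r$ is a standard mollifier, $w\in L^2(\R^N)$ and $v\in H^1(\R^N;\R^N)$, then
\begin{equation}\label{COMM}
\dv\big((wv)*\omega_r\big)-\dv\big((w*\omega_r)\,v\big)\to0\quad\text{in }L^1(\R^N)\text{ as }r\searrow0,
\end{equation}
and the $L^1$-norm of this difference is at most $C\|w\|_{L^2}\|v\|_{H^1}$, see \cite{DL89} and \cite[Lemma~2.3]{Lio96}.

\subsection{Proof of Theorem~\ref{MAIN}}

\subsubsection*{Step 1: a discrete problem}
As in \cite{Lio98, FNP01}, we add an artificial pressure and an artificial diffusion. For $\delta\in(0,1)$ we set $\tau:=\delta$, $\e:=\delta^2$, $\bar\gamma:=N+\gamma$ and
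\[
p_\delta(z):=z^\gamma+\delta(z^2+z^{\bar\gamma}),\qquad P_\delta(z):=\frac{z^\gamma}{\gamma-1}+\delta\Big(z^2+\frac{z^{\bar\gamma}}{\bar\gamma-1}\Big),
\]
so that $zP_\delta''=p_\delta'$. Let $U\subset\Omega$ be a smooth domain, let $r_0\in C^\infty(\overline U)$ be positive, and let $v_0\in L^2(U;\R^N)$.

We claim that for $j\ge1$ there exist $0\le r_j\in H^1(U)$, with $r_j^{\bar\gamma/2}\in H^1(U)$, and $v_j\in H^1_0(U;\R^N)$ such that, setting $F_j:=r_jv_j-\e\nabla r_j\in L^2(U)$,
\begin{align}
\int_UDr_j\,\varphi&=\int_UF_j\cdot\nabla\varphi,\label{D1}\\
\int_UD(rv)_j\cdot\Phi+a(v_j,\Phi)&=\int_U\big((v_j\otimes F_j):\nabla\Phi+p_\delta(r_j)\dv\Phi\big),\label{D2}\\
D\mathcal E_j+G_j&\le0.\label{D3}
\end{align}
Here $\varphi\in H^1(U)$, the field $\Phi$ has compact support in $U$ and lies in $W^{1,p}$ for all $p<+\infty$, and
\begin{align*}
\mathcal E_j&:=\int_U\Big(\frac{r_j|v_j|^2}2+P_\delta(r_j)\Big),\\
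G_j&:=a(v_j,v_j)+\e\int_{\{r_j>0\}}P_\delta''(r_j)|\nabla r_j|^2+\sum_{i<j}c_{ji}\int_U\Big(\frac{r_i|v_j-v_i|^2}2+P_\delta(r_i|r_j)\Big).
\end{align*}

To prove this, we first take $v_j$ and $\Phi$ in a finite dimensional space $X\subset C_c^\infty(U;\R^N)$, and we construct smooth positive densities by induction on $j$. For a given $v_j\in X$, equation \eqref{D1} is the Neumann problem for
\[
c\,r_j+\dv(r_jv_j)-\e\Delta r_j=f,\qquad\text{with }c:=\sum_{i<j}c_{ji}>0\text{ and }f:=\sum_{i<j}c_{ji}r_i>0.
\]
The adjoint operator $c-v_j\cdot\nabla-\e\Delta$, with Neumann condition, satisfies the maximum principle. By the Fredholm alternative and duality, there is a unique smooth solution $r_j$, it is nonnegative, and it depends continuously on $v_j$. Moreover $(c+\|\dv v_j\|_{L^\infty})r_j+v_j\cdot\nabla r_j-\e\Delta r_j\ge f$, and so $\min r_j>0$.

Let $\mathcal F(v_j)\in X^*$ be the left hand side of \eqref{D2} minus its right hand side. Taking $\varphi:=|v_j|^2/2$ and $\varphi:=P_\delta'(r_j)$ in \eqref{D1}, we see that
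\[
\int_U(v_j\otimes F_j):\nabla v_j=\int_U\frac{|v_j|^2}2Dr_j,\qquad-\int_Up_\delta(r_j)\dv v_j=\int_U\big(P_\delta'(r_j)Dr_j+\e P_\delta''(r_j)|\nabla r_j|^2\big).
\]
We also have the algebraic identities
\begin{align*}
v_j\cdot(r_jv_j-r_iv_i)-\tfrac12|v_j|^2(r_j-r_i)&=\tfrac12r_j|v_j|^2-\tfrac12r_i|v_i|^2+\tfrac12r_i|v_j-v_i|^2,\\
P_\delta'(r_j)(r_j-r_i)&=P_\delta(r_j)-P_\delta(r_i)+P_\delta(r_i|r_j),
\end{align*}
the first of which is the origin of \eqref{REM}. Consequently,
\[
\langle\mathcal F(v_j),v_j\rangle=D\mathcal E_j+G_j\ge a(v_j,v_j)-\sum_{i<j}c_{ji}\mathcal E_i.
\]
This is positive on a large sphere of $X$. By Brouwer's Theorem $\mathcal F$ has a zero, at which \eqref{D3} holds with equality. This completes the induction.

Now we let $X$ increase to a subspace which is dense in $C_c^\infty(U;\R^N)$ for the $C^1$-norm. By Lemma~\ref{DISC}(ii), $\mathcal E_j\le\mathcal E_0$, and thus each $G_j$ stays bounded. So $v_j$, $r_j$, $r_j^{\gamma/2}$ and $r_j^{\bar\gamma/2}$ are bounded in $H^1(U)$. Along a diagonal subsequence they converge weakly in $H^1(U)$ and a.e., $r_j$ converges in $L^{\bar\gamma}(U)$ and, since $\bar\gamma>N$, $v_j$ converges in $L^{2\bar\gamma/(\bar\gamma-2)}(U)$. Then $r_jv_j$ converges in $L^2(U)$, $\mathcal E_j$ converges, and $G_j$ is lower semicontinuous. This gives \eqref{D1}--\eqref{D3}. The stated class of $\Phi$ is reached by density, because $v_j\otimes F_j$ and $p_\delta(r_j)$ lie in some $L^q(U)$ with $q>1$.

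Finally, let $b\in C^2([0,+\infty))$, with $b''$ vanishing for large arguments, and let $\varphi\in C^1(\R^N)$. Testing \eqref{D1} with $b'(r_j)\varphi$ and integrating by parts, we get
\begin{equation}\label{REN}
\begin{split}
&\int_U\Big(Db(r)_j+\sum_{i<j}c_{ji}\,b(r_i|r_j)+\e b''(r_j)|\nabla r_j|^2+\big(r_jb'(r_j)-b(r_j)\big)\dv v_j\Big)\varphi\\
&\qquad=\int_U\big(b(r_j)v_j-\e b'(r_j)\nabla r_j\big)\cdot\nabla\varphi.
\end{split}
\end{equation}

\subsubsection*{Step 2: uniform bounds}
We choose an increasing sequence of smooth domains exhausting $\Omega$, and smooth positive functions on their closures which converge to $\rho_0$ in $L^\gamma(\Omega)$. We label them $\Omega_\delta$ and $\rho_{0,\delta}$, along a sequence $\delta\to0$ so fast that $\delta\int(\rho_{0,\delta}^2+\rho_{0,\delta}^{\bar\gamma})\to0$. We apply Step~1 with
\[
U:=\Omega_\delta,\qquad r_0:=\rho_{0,\delta},\qquad v_0:=\sqrt{\rho_0/\rho_{0,\delta}}\;u_0.
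\]
We call $\rho_\delta$, $u_\delta$, $E_\delta$ and $G_\delta$ the step functions associated with $r_j$, $v_j$, $\mathcal E_j$ and $G_j$, and we set
\[
m_\delta:=\rho_\delta u_\delta,\qquad\pi_\delta:=p_\delta(\rho_\delta),\qquad g_\delta:=\e\,\mathbf 1_{\Omega_\delta}\nabla\rho_\delta,\qquad q_0:=\frac{2\gamma}{\gamma+1}.
\]
Then $E_\delta(0)\to E_0$ and $m_\delta(0)\to\rho_0u_0$ in $L^{q_0}(\Omega)$. In what follows $T>0$ is arbitrary, and the constants may depend on $T$ but not on $\delta$. When working on a compact subset of $\Omega$, we take $\delta$ so small that it is contained in $\Omega_\delta$.

By \eqref{D3} and Lemma~\ref{DISC},
\begin{equation}\label{U1}
E_\delta(t)\le E_\delta(0)\qquad\text{and}\qquad\int_0^TG_\delta\le E_\delta(0)\Big(\kappa+\int_0^{T+1}k\Big)\le C.
\end{equation}
In particular, $\rho_\delta$, $m_\delta$ and $\pi_\delta$ are bounded, uniformly in time, in $L^\gamma(\Omega)$, $L^{q_0}(\Omega)$ and $L^1(\Omega)$ respectively, and $u_\delta$ is bounded in $L^2(0,T;H^1_0)$. Since $P_\delta''\ge2\delta$, we have $\|g_\delta(t)\|_{L^2}^2\le\delta G_\delta(t)$. So, by the Sobolev inequality,
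\begin{equation}\label{U2}
g_\delta\to0\ \text{ in }L^2(Q_T),\qquad u_\delta\otimes g_\delta\to0\ \text{ in }L^1(0,T;L^q(\Omega))\ \text{ if }1\le q<\tfrac N{N-1}.
\end{equation}
By Lemma~\ref{DISC}(i), the functions $R_\delta:=\int_0^tD\rho_\delta$ and $W_\delta:=\int_0^tDm_\delta$ are bounded in $L^\infty(0,T;L^{q_0}(\Omega))$. In $\Omega_\delta\times(0,+\infty)$ they satisfy
\begin{align}
\partial_tR_\delta+\dv(m_\delta-g_\delta)&=0,\label{C1}\\
\partial_tW_\delta+\dv\big(u_\delta\otimes(m_\delta-g_\delta)\big)+\nabla\pi_\delta&=\mu\Delta u_\delta+(\mu+\lambda)\nabla\dv u_\delta.\label{C2}
\end{align}

We now use the memory. For $h\in(0,1]$ we have $J\ge c_0h^{-1-\alpha}$ on $(0,h]$. Hence \eqref{SUMINT} and \eqref{U1} give
\begin{equation}\label{U3}
\frac1h\int_0^T\!\!\int_t^{t+h}\!\!\int_\Omega\Big(\rho_\delta(t)\,|u_\delta(s)-u_\delta(t)|^2+P_\delta\big(\rho_\delta(t)\big|\rho_\delta(s)\big)\Big)\,dx\,ds\,dt\le Ch^\alpha.
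\end{equation}
For $\beta>1$ and $y,z\ge0$ it holds that
\[
(y^{\beta/2}-z^{\beta/2})^2\le C_\beta\big(y^\beta-z^\beta-\beta z^{\beta-1}(y-z)\big).
\]
Indeed, by homogeneity one can take $y+z=1$, and then both sides vanish only at $y=z$, exactly to second order. It follows that
\[
|y-z|^\gamma\le|p_\delta(y)-p_\delta(z)|\le C\,P_\delta(y|z)^{1/2}\big(p_\delta(y)+p_\delta(z)\big)^{1/2}.
\]
We fix $0\le\chi\in C_c^\infty((0,1))$ with unit integral and define the forward time average
\[
w^h(t):=\frac1h\int_t^{t+h}\chi\Big(\frac{s-t}h\Big)\,w(s)\,ds.
\]
From \eqref{U3} and the inequalities of Jensen and Cauchy--Schwarz, we conclude that
\begin{equation}\label{TIME}
\int_{Q_T}\rho_\delta|u_\delta-u_\delta^h|^2\le Ch^\alpha,\qquad\int_{Q_T}\Big(|\pi_\delta-\pi_\delta^h|+\big|b(\rho_\delta)-b(\rho_\delta)^h\big|^\gamma\Big)\le Ch^{\alpha/2},
\end{equation}
for every $1$-Lipschitz function $b$.

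\subsubsection*{Step 3: absence of concentrations}
We claim that there exists $q_1$, with $1<q_1<\min\{q_0,\frac N{N-1}\}$, such that for every ball $B\Subset\Omega$
\begin{equation}\label{HIGH}
\big\|\rho_\delta|u_\delta|^2\big\|_{L^{q_1}(B\times(0,T))}+\|\pi_\delta\|_{L^{q_1}(B\times(0,T))}\le C_B.
\end{equation}

Let $0\le\zeta\in C_c^\infty(\Omega)$ be equal to $1$ in $B$. For $\sigma,\eta\in(0,1)$ and $y\in\Omega$, we consider the time-independent field
\[
\Phi(x):=\zeta(x)\,\phi(x)\,(x-y),\qquad\text{where }\phi(x):=(\eta^2+|x-y|^2)^{-\sigma/2}.
\]
Uniformly in $y$ and $\eta$, the field $\Phi$ is bounded and
\[
\nabla\Phi=\zeta\phi\,\Big({\rm Id}-\sigma\,\frac{(x-y)\otimes(x-y)}{\eta^2+|x-y|^2}\Big)+O(1).
\]
The matrix in brackets is positive definite, with trace at least $N-1$. Therefore
\[
(u_\delta\otimes m_\delta):\nabla\Phi+\pi_\delta\dv\Phi\ge\zeta\phi\,\pi_\delta-C\big(\rho_\delta|u_\delta|^2+\pi_\delta\big).
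\]
Moreover, $\nabla\Phi$ is bounded in $L^p(\Omega)$ for some $p>N$, and so
\[
|a(u_\delta,\Phi)|+\int_\Omega|u_\delta|\,|g_\delta|\,|\nabla\Phi|\le C\,\|\nabla u_\delta\|_{L^2}\big(1+\|g_\delta\|_{L^2}\big).
\]
We test \eqref{C2} with $\Phi$, integrate over $(0,T)$ and send $\eta\searrow0$. In this way we obtain
\begin{equation}\label{POT}
\sup_{y\in\Omega}\int_0^T\!\!\int_B\frac{\rho_\delta^\gamma(x,t)}{|x-y|^\sigma}\,dx\,dt\le C.
\end{equation}

By \eqref{GAMMA} we have $N-2<N-\frac{N-1}\gamma$. So we can fix $\sigma<1$ and $\theta\in(1,\gamma)$, both close to $1$, and then $\beta$, such that
\[
\theta(N-2)<\beta<\frac{\sigma\theta}\gamma+N\Big(1-\frac\theta\gamma\Big).
\]
We write $\rho_\delta^\theta|x-y|^{-\beta}=(\rho_\delta^\gamma|x-y|^{-\sigma})^{\theta/\gamma}\,|x-y|^{\sigma\theta/\gamma-\beta}$. By \eqref{POT}, H\"older's inequality and the upper bound on $\beta$, the integral of this function over $B\times(0,T)$ is bounded uniformly in $y$. The function $V_\delta(x):=\int_0^{T+1}|u_\delta(x,t)|\,dt$ is bounded in $H^1_0(\Omega)$. Thus Lemma~\ref{TRACE}, used with $f:=\mathbf 1_B\int_0^T\rho_\delta^\theta\,dt$, yields
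\[
\int_0^T\!\!\int_B\big(\rho_\delta V_\delta^2\big)^\theta\le C.
\]
Since $|u_\delta^h|\le Ch^{-1}V_\delta$ in $Q_T$, we have
\[
\rho_\delta|u_\delta|^2\le2\rho_\delta|u_\delta-u_\delta^h|^2+Ch^{-2}\rho_\delta V_\delta^2.
\]
By \eqref{TIME} and Lemma~\ref{INTERP}, $\rho_\delta|u_\delta|^2$ is bounded in $L^q(B\times(0,T))$ for some $q>1$ independent of $B$ and $T$. We can suppose that $q<\min\{q_0,\frac N{N-1}\}$.

To estimate the pressure, we average \eqref{C2} in time. For each $t\in(0,T)$, the functions
\[
(\partial_tW_\delta)^h(t),\qquad(u_\delta\otimes m_\delta)^h(t),\qquad(u_\delta\otimes g_\delta)^h(t),\qquad\nabla u_\delta^h(t)
\]
are bounded by $C/h$ in $L^q(B)$. Hence $\|\nabla\pi_\delta^h(t)\|_{W^{-1,q}(B)}\le C/h$, and \eqref{NECAS} gives $\|\pi_\delta^h(t)\|_{L^q(B)}\le C/h$. Since $\pi_\delta\le|\pi_\delta-\pi_\delta^h|+\pi_\delta^h$, another use of \eqref{TIME} and Lemma~\ref{INTERP} proves \eqref{HIGH}.

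The artificial pressure $\delta(\rho_\delta^2+\rho_\delta^{\bar\gamma})$ tends to zero in measure, because $\rho_\delta$ is bounded in $L^1(Q_T)$. So \eqref{HIGH} also gives
\begin{equation}\label{ART}
\pi_\delta-\rho_\delta^\gamma\to0\quad\text{in }L^1(B\times(0,T)).
\end{equation}

\subsubsection*{Step 4: the convective terms}
Let $T_1$ be a smooth concave function on $[0,+\infty)$, with $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$. For integers $M\ge1$, let $T_M(z):=MT_1(z/M)$.

We pass to a diagonal subsequence such that, for all $T$, $u_\delta\rightharpoonup u$ in $L^2(0,T;H^1_0)$ and $\rho_\delta\to\rho$ weakly-$*$ in $L^\infty(0,T;L^\gamma)$. We can also suppose that the countably many bounded sequences considered below converge weakly, and we denote their limits by a bar. For instance, $\overline{\rho^\gamma}$ is the weak limit of $\rho_\delta^\gamma$ in $L^{q_1}(B\times(0,T))$ for all $B\Subset\Omega$, and $\overline{T_M}$ is the weak-$*$ limit of $T_M(\rho_\delta)$.

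We claim that
\begin{equation}\label{MEAS}
\int_{Q_T}\rho_\delta\min\{1,|u_\delta-u|\}\to0.
\end{equation}
Indeed, by \eqref{TIME} and H\"older's inequality, this integral is at most
\[
Ch^{\alpha/2}+C\big\|\min\{1,|u_\delta^h-u^h|\}\big\|_{L^{\gamma'}(Q_T)}+C\big\|\min\{1,|u^h-u|\}\big\|_{L^{\gamma'}(Q_T)}.
\]
For fixed $h$, the functions $u_\delta^h$ are bounded in $H^1(\R^N\times(0,T))$, and so they converge to $u^h$ in $L^2(Q_T)$. Sending first $\delta\to0$ and then $h\to0$, we get \eqref{MEAS}.

For $A\ge1$, let $\Pi_A$ be the projection of $\R^N$ onto the closed ball of radius $A$ centered at the origin. By \eqref{MEAS},
\begin{equation}\label{PROJ}
\int_{Q_T}\rho_\delta\,|\Pi_Au_\delta-\Pi_Au|\to0.
\end{equation}
Hence $\rho_\delta\Pi_Au_\delta\rightharpoonup\rho\,\Pi_Au$ and $\rho_\delta\Pi_Au_\delta\otimes\Pi_Au_\delta\rightharpoonup\rho\,\Pi_Au\otimes\Pi_Au$ in $L^1(Q_T)$. Taking the trace, sending $A\to+\infty$ and using the convexity of $z^\gamma$, we see that the weak-$*$ limit $\overline E$ of $E_\delta$ satisfies
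\begin{equation}\label{ELSC}
E(t)\le\overline E(t)\le E_0\qquad\text{for a.e. }t>0.
\end{equation}
The set $\{|u_\delta|>A\}\cap Q_T$ has measure at most $CA^{-2}$, and the integral of $|m_\delta|$ over it is at most $C/A$. Also, by \eqref{HIGH},
\begin{equation}\label{TAIL}
\big\|\rho_\delta|u_\delta|^2\,\mathbf 1_{\{|u_\delta|>A\}}\big\|_{L^q(B\times(0,T))}\le C_B\,A^{-2(1/q-1/q_1)}\qquad\text{if }1\le q<q_1.
\end{equation}
So we can remove the projections, and we find that
\begin{equation}\label{CONV}
m_\delta\rightharpoonup\rho u\ \text{ in }L^1(Q_T),\qquad u_\delta\otimes m_\delta\rightharpoonup\rho u\otimes u\ \text{ in }L^1(B\times(0,T)).
\end{equation}
Similarly, $T_M(\rho_\delta)|u_\delta-u|\le A\rho_\delta\min\{1,|u_\delta-u|\}+2MA^{-1}|u_\delta-u|^2$, and therefore
\begin{equation}\label{CONVT}
T_M(\rho_\delta)\,u_\delta\rightharpoonup\overline{T_M}\,u\quad\text{in }L^1(Q_T).
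\end{equation}

We need one more consequence. Given $q\in(1,q_1)$, a compact set $K\subset Q_T$ and $\eta>0$, there exists $v\in C_c^\infty(Q_T;\R^N)$ such that
\begin{equation}\label{FREEZE}
\limsup_{\delta\to0}\|(u_\delta-v)\otimes m_\delta\|_{L^q(K)}\le\eta.
\end{equation}
To see this, we split $u_\delta-v=(u_\delta-\Pi_Au_\delta)+(\Pi_Au_\delta-\Pi_Au)+(\Pi_Au-v)$. The contribution of the first term is small for large $A$, by \eqref{TAIL}. For fixed $A$, that of the second is bounded in $L^{q_0}$ and tends to zero in $L^1$, by \eqref{PROJ} and the Cauchy--Schwarz inequality, so it tends to zero in $L^q$. That of the third is small if $v$ is close to $\Pi_Au$ in $L^p(Q_T)$, with $1/p=1/q-1/q_0$.

\subsubsection*{Step 5: the effective viscous flux}
We fix $M$ and $\psi\in C_c^\infty(Q_T)$, and we set $S_\delta:=T_M(\rho_\delta)-\overline{T_M}$. We claim that
\begin{equation}\label{FLUX}
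\int_{Q_T}\psi\,\big(\rho_\delta^\gamma-\nu\dv u_\delta\big)\,S_\delta\to0.
\end{equation}
For fixed $h$, let $z_\delta:=\nabla\Delta^{-1}S_\delta^h$, where $\Delta^{-1}$ is the convolution with the fundamental solution in $\R^N$. For every $t$, the functions $S_\delta^h(t)$ and $\partial_tS_\delta^h(t)$ are uniformly bounded, vanish outside $\Omega$ and converge weakly-$*$ to zero. Since the kernel of $\nabla\Delta^{-1}$ is locally integrable, $z_\delta$ and $\partial_tz_\delta$ tend to zero pointwise and boundedly, and thus in $L^p(Q_T)$ for all $p<+\infty$. The matrix $\nabla z_\delta$ is symmetric, has trace $S_\delta^h$ and, by the Calder\'on--Zygmund estimate, is bounded in $L^\infty(0,T;L^p(\Omega))$ for all $p<+\infty$.

We test \eqref{C2} with $\Phi_\delta:=\psi z_\delta$. The term $\int W_\delta\cdot\partial_t\Phi_\delta$ tends to zero, and so does the one with $u_\delta\otimes g_\delta$, by \eqref{U2}. For the convective term we take $v$ as in \eqref{FREEZE}, with $K$ the support of $\psi$. Using \eqref{C1} with test function $v\cdot\Phi_\delta$, we have
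\begin{align*}
\int_{Q_T}(v\otimes m_\delta):\nabla\Phi_\delta&=\int_{Q_T}\Big(m_\delta\cdot\nabla(v\cdot\Phi_\delta)-(\Phi_\delta\otimes m_\delta):\nabla v\Big)\\
&=\int_{Q_T}\Big(-R_\delta\,\partial_t(v\cdot\Phi_\delta)+g_\delta\cdot\nabla(v\cdot\Phi_\delta)-(\Phi_\delta\otimes m_\delta):\nabla v\Big)\to0.
\end{align*}
Hence $\limsup|\int(u_\delta\otimes m_\delta):\nabla\Phi_\delta|\le C\eta$, with $C$ independent of $v$. Since $\eta$ is arbitrary, the convective term tends to zero too. Finally, the antisymmetric part of $\nabla\Phi_\delta$ and the function $\dv\Phi_\delta-\psi S_\delta^h$ are bounded by $C|z_\delta|$. Therefore
\[
\int_0^Ta(u_\delta,\Phi_\delta)=\nu\int_{Q_T}\psi\,S_\delta^h\dv u_\delta+o(1),\qquad\int_{Q_T}\pi_\delta\dv\Phi_\delta=\int_{Q_T}\psi\,\pi_\delta S_\delta^h+o(1).
\]
We have shown that $\int\psi\,(\pi_\delta-\nu\dv u_\delta)\,S_\delta^h\to0$ for each $h$. By \eqref{TIME} and the boundedness of $T_M$, we have $\sup_\delta\|S_\delta-S_\delta^h\|_{L^p(Q_T)}\to0$ as $h\to0$, for all $p<+\infty$. Together with \eqref{HIGH} and \eqref{ART}, this proves \eqref{FLUX}.

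We now follow \cite{Fei01}. Let $\Theta_M:=\overline{T_M\dv u}-\overline{T_M}\dv u$ be the weak limit of $S_\delta\dv u_\delta$ in $L^2(Q_T)$. We have
\[
|T_M(y)-T_M(z)|^{\gamma+1}\le(y^\gamma-z^\gamma)\big(T_M(y)-T_M(z)\big)
\]
and, by convexity, $\overline{\rho^\gamma}\ge\rho^\gamma$ and $\overline{T_M}\le T_M(\rho)$. So, for $\psi\ge0$, it follows from \eqref{FLUX} that
\begin{align*}
\limsup_{\delta\to0}\int_{Q_T}\psi\,|T_M(\rho_\delta)-T_M(\rho)|^{\gamma+1}&\le\lim_{\delta\to0}\int_{Q_T}\psi\,\rho_\delta^\gamma S_\delta+\int_{Q_T}\psi\,\big(\overline{\rho^\gamma}-\rho^\gamma\big)\big(\overline{T_M}-T_M(\rho)\big)\\
&\le\nu\int_{Q_T}\psi\,\Theta_M.
\end{align*}
In particular,
\begin{equation}\label{SIGN}
\Theta_M\ge0.
\end{equation}
Let $Y:=\limsup\|T_M(\rho_\delta)-T_M(\rho)\|_{L^{\gamma+1}(Q_T)}$. Then $\|\overline{T_M}-T_M(\rho)\|_{L^{\gamma+1}}\le Y$ and $\limsup\|S_\delta\|_{L^{\gamma+1}}\le2Y$. Letting $\psi\nearrow1$, we find $Y^{\gamma+1}\le C\limsup\|S_\delta\|_{L^2}\le CY$. Consequently,
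\begin{equation}\label{OSC}
\limsup_{\delta\to0}\big\|T_M(\rho_\delta)-\overline{T_M}\big\|_{L^{\gamma+1}(Q_T)}+\big\|\overline{T_M}-T_M(\rho)\big\|_{L^{\gamma+1}(Q_T)}\le C,
\end{equation}
with $C$ independent of $M$. Since $0\le z-T_M(z)\le M^{1-\gamma}z^\gamma$ and $\gamma+1>2$, we deduce that, as $M\to+\infty$,
\begin{equation}\label{LTWO}
\overline{T_M}\to\rho\ \text{ in }L^1(Q_T)\qquad\text{and}\qquad\overline{T_M}-T_M(\rho)\to0\ \text{ in }L^2(Q_T).
\end{equation}

\subsubsection*{Step 6: an entropy inequality for the approximations}
Let $H(z):=z\log z$. The relative entropy $H(y|z)=y\log(y/z)-y+z$ is jointly convex and lower semicontinuous on $[0,+\infty)^2$. For $\eta\ge0$, we define $H_{M,\eta}$ by
\[
H_{M,\eta}(0)=0,\qquad H_{M,\eta}'(z)=-\int_z^{+\infty}\frac{T_M'(\xi)}{\xi+\eta}\,d\xi,
\]
and we set $H_M:=H_{M,0}$. These functions are convex, continuous, and constant on $[3M,+\infty)$. As $\eta\searrow0$, we have $H_{M,\eta}''\nearrow H_M''\le H''$ and
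\begin{equation}\label{UNIF}
H_{M,\eta}\to H_M,\qquad zH_{M,\eta}'-H_{M,\eta}\to T_M\qquad\text{uniformly.}
\end{equation}
Also, $H''-H_M''\le z^{-1}\mathbf 1_{\{z\ge M\}}\le M^{1-\gamma}P_\delta''$, and so $H(y|z)\le H_M(y|z)+M^{1-\gamma}P_\delta(y|z)$.

We use \eqref{REN} with $b:=H_{M,\eta}$ and $\varphi:=1$, drop the term with $\e$, and send $\eta\searrow0$. The result is
\[
\int_\Omega DH_M(r)_j+\int_\Omega T_M(r_j)\dv v_j+\sum_{i<j}c_{ji}\int_\Omega H(r_i|r_j)\le M^{1-\gamma}G_j.
\]
Let $\Lambda_\delta(t):=\int_0^t\BB_H[\rho_\delta]$, which vanishes for $t\le0$. By \eqref{SUMINT} and \eqref{U1}, for $t\in(0,T)$,
\[
\int_0^t\!\!\int_\Omega DH_M(\rho_\delta)+\int_0^t\!\!\int_\Omega T_M(\rho_\delta)\dv u_\delta+\Lambda_\delta(t-\tau)\le CM^{1-\gamma}.
\]
The case $M=1$ shows that the nondecreasing functions $\Lambda_\delta$ are locally uniformly bounded. By Helly's Theorem, we can assume that they converge pointwise to a finite nondecreasing function $\Lambda$. Then $\Lambda_\delta(t-\tau)\to\Lambda(t)$ at all continuity points of $\Lambda$. By Lemma~\ref{DISC}(iii) we conclude that, for a.e. $t\in(0,T)$,
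\begin{equation}\label{UP}
\int_\Omega\KK\big(\overline{H_M}-H_M(\rho_0)\big)(t)+\int_0^t\!\!\int_\Omega\overline{T_M\dv u}+\Lambda(t)\le CM^{1-\gamma}.
\end{equation}

\subsubsection*{Step 7: the reverse inequality for the limit}
We claim that, with the same function $\Lambda$, for a.e. $t\in(0,T)$,
\begin{equation}\label{LOW}
\int_\Omega\KK\big(H_M(\rho)-H_M(\rho_0)\big)(t)+\int_0^t\!\!\int_\Omega T_M(\rho)\dv u+\Lambda(t)\ge0.
\end{equation}
We fix an integer $\ell\ge6M$ and use \eqref{REN} with $b:=T_\ell$. It says that
\[
DT_\ell(\rho_\delta)+\dv\big(T_\ell(\rho_\delta)u_\delta-T_\ell'(\rho_\delta)g_\delta\big)=f_\delta+\mathfrak m_\delta\qquad\text{in }\R^N\times(0,+\infty),
\]
where
\[
f_\delta:=\big(T_\ell(\rho_\delta)-\rho_\delta T_\ell'(\rho_\delta)\big)\dv u_\delta,\qquad\mathfrak m_\delta\big|_{I_j}:=-\sum_{i<j}c_{ji}T_\ell(r_i|r_j)-\e T_\ell''(r_j)|\nabla r_j|^2.
\]
Since $0\le-T_\ell''\le C\ell^{1-\gamma}P_\delta''$, we have $\mathfrak m_\delta\ge0$ and $\int_\Omega\mathfrak m_\delta\le C\ell^{1-\gamma}G_\delta$. Up to a subsequence, $f_\delta\rightharpoonup f$ in $L^2(Q_T)$ for all $T$, and $\mathfrak m_\delta$ converges to a nonnegative Radon measure $\mathfrak m$ on $\overline\Omega\times[0,+\infty)$ with
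\begin{equation}\label{MASS}
\mathfrak m(\overline\Omega\times[0,T])\le C\ell^{1-\gamma}.
\end{equation}
Let $w:=\overline{T_\ell}$. For $t\le0$, we set $w:=w_0:=T_\ell(\rho_0)$, $u:=0$ and $f:=0$. By Lemma~\ref{DISC}(iii), \eqref{U2} and \eqref{CONVT},
\begin{equation}\label{EQW}
\partial_t\KK(w-w_0)=-\dv(wu)+f+\mathfrak m
\end{equation}
in the sense of distributions in $\R^{N+1}$.

We need two estimates. At the points where $w\le3M$ and $f_\delta\ne0$, we have $\rho_\delta>\ell$, hence $T_\ell(\rho_\delta)\ge\ell\ge2w$, and so $|f_\delta|\le2|T_\ell(\rho_\delta)-w|\,|\dv u_\delta|$. By \eqref{OSC} and H\"older's inequality,
\begin{equation}\label{FSMALL}
\int_{Q_T\cap\{w\le3M\}}|f|\le C\sup_\delta\big|Q_T\cap\{\rho_\delta>\ell\}\big|^{\frac12-\frac1{\gamma+1}}\le C\,\ell^{\frac1{\gamma+1}-\frac12}.
\end{equation}
Furthermore, $0\le T_\ell'\le1$ and $T_\ell(z)/z$ is nonincreasing. Thus, for $z>0$,
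\[
H\big(T_\ell(y)\big|T_\ell(z)\big)=\int_z^yT_\ell'(\xi)\log\frac{T_\ell(\xi)}{T_\ell(z)}\,d\xi\le\int_z^y\log\frac\xi z\,d\xi=H(y|z),
\]
and the resulting inequality is obvious for $z=0$. As a function of $(x,t,s)$, the pair $\big(T_\ell(\rho_\delta(x,t-s)),T_\ell(\rho_\delta(x,t))\big)$ converges weakly-$*$ to $\big(w(x,t-s),w(x,t)\big)$. The joint convexity of the relative entropy then gives
\begin{equation}\label{BLSC}
\int_0^t\BB_H[w]\le\liminf_{\delta\to0}\int_0^t\BB_H[T_\ell(\rho_\delta)]\le\Lambda(t).
\end{equation}

Now we mollify \eqref{EQW} in space with $\omega_r$, and in time with a standard kernel supported in $(0,r')$. We denote this operation by a tilde. It commutes with $\KK$, and $\tilde w=w_0*\omega_r$ for $t\le0$. We take $b:=H_{M,\eta}$ with $\eta>0$, multiply by $b'(\tilde w)$ and integrate. By \eqref{CHAIN},
\[
\int_{\R^N}\KK\big(b(\tilde w)-b(w_0*\omega_r)\big)(t)+\int_0^t\BB_b[\tilde w]=\int_0^t\!\!\int_{\R^N}b'(\tilde w)\,\big(-\dv\widetilde{wu}+\tilde f+\tilde{\mathfrak m}\big).
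\]
Since $b''\le H''$ and the mollification only involves past times, Jensen's inequality and \eqref{BLSC} give
\[
\int_0^t\BB_b[\tilde w]\le\int_0^t\BB_H[\tilde w]\le\int_0^t\BB_H[w]\le\Lambda(t).
\]
The function $b'$ is bounded and vanishes on $[3M,+\infty)$. We estimate the term with $\tilde{\mathfrak m}$ by \eqref{MASS}, and we send first $r'\searrow0$ and then $r\searrow0$. In the second limit we use \eqref{COMM} and the identity
\[
\int_{\R^N}b'(w_r)\dv(w_ru)=\int_{\R^N}\big(w_rb'(w_r)-b(w_r)\big)\dv u,\qquad\text{where }w_r:=w*\omega_r.
\]
Recalling \eqref{FSMALL}, we obtain, for a.e. $t\in(0,T)$,
\[
\int_\Omega\KK\big(b(w)-b(w_0)\big)(t)+\int_0^t\!\!\int_\Omega\big(wb'(w)-b(w)\big)\dv u+\Lambda(t)\ge-C\|b'\|_{L^\infty}\big(\ell^{1-\gamma}+\ell^{\frac1{\gamma+1}-\frac12}\big).
\]
We now send $\ell\to+\infty$, using \eqref{LTWO}, and then $\eta\searrow0$, using \eqref{UNIF}. In each of these limits the left hand side converges in $L^1(0,T)$, and \eqref{LOW} follows.

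\subsubsection*{Step 8: conclusion}
Let $Z_M(t):=\int_\Omega\big(\overline{H_M}-H_M(\rho)\big)(t)$. The functions $H_M$ and $H_{M+1}-H_M$ are convex, because $0\le T_M'\le T_{M+1}'$. Hence the integrand is nonnegative, and $0\le Z_M\le Z_{M+1}$. Subtracting \eqref{LOW} from \eqref{UP} and using \eqref{SIGN}, we find that, for a.e. $t\in(0,T)$,
\[
\KK Z_M(t)\le CM^{1-\gamma}+\big\|\overline{T_M}-T_M(\rho)\big\|_{L^2(Q_T)}\,\|\dv u\|_{L^2(Q_T)}.
\]
By \eqref{LTWO}, the right hand side tends to zero as $M\to+\infty$. By monotonicity, $\KK Z_M=0$ for every $M$. Since $k>0$ near the origin, it follows that $Z_M=0$, that is, $\overline{H_M}=H_M(\rho)$ a.e.

As $H_M''\ge1/M$ on $(0,M]$, we have $\min\{1,|y-z|^2\}\le2M\,H_M(y|z)$ whenever $0<z\le M-1$. So, on the set $K_M:=Q_T\cap\{1/M\le\rho\le M-1\}$,
\[
\int_{K_M}\min\{1,|\rho_\delta-\rho|^2\}\le2M\int_{K_M}H_M(\rho_\delta|\rho)\to2M\int_{K_M}\big(\overline{H_M}-H_M(\rho)\big)=0.
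\]
On $Q_T\cap\{\rho=0\}$, the nonnegative functions $\rho_\delta$ tend to zero in $L^1$. Therefore $\rho_\delta\to\rho$ in measure in $Q_T$, and \eqref{HIGH} gives $\overline{\rho^\gamma}=\rho^\gamma$.

We can now integrate \eqref{D1} and \eqref{D2} over $(0,t)$ and pass to the limit. Lemma~\ref{DISC}(iii), \eqref{U2}, \eqref{ART} and \eqref{CONV} give \eqref{WEAK}. In the same way, \eqref{D3} and Fatou's Lemma give $\KK(\overline E-E_0)(t)+\int_0^ta(u,u)\le0$, which together with \eqref{ELSC} proves \eqref{EN}. The additional integrability follows from \eqref{HIGH}.\hfill$\Box$

\subsection{Proof of Theorem~\ref{PROP}}
By \eqref{D1} with $\varphi:=1$ and Lemma~\ref{DISC}(ii), the mass of $\rho_\delta$ is constant in time, and so is that of $\rho$.

Let $\Phi\in C_c^\infty(\Omega;\R^N)$ and $y_\delta(t):=\pm\int_\Omega m_\delta(t)\cdot\Phi$. By \eqref{D2} and the bounds in Step~2,
\[
Dy_\delta\le C\big(1+G_\delta^{1/2}+\delta^{1/2}G_\delta\big).
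\]
Given $\eta\in(0,1)$, we thus deduce from \eqref{D3} that $D(y_\delta+\eta E_\delta)\le C/\eta$ for small $\delta$. By \eqref{SA}, $k(t)\ge t^{-\alpha}/C$ for $t\le1/2$. Hence Lemma~\ref{DISC}(ii) gives, for $t<1/4$ and small $\delta$,
\[
y_\delta(t)-y_\delta(0)\le\eta E_\delta(0)+\frac{C\,(t+\tau)^\alpha}\eta.
\]
We send $\delta\to0$ and optimize over rational $\eta$, finding that
\[
\Big|\int_\Omega\big((\rho u)(t)-\rho_0u_0\big)\cdot\Phi\Big|\le Ct^{\alpha/2}\qquad\text{for a.e. }t\in(0,1/4).
\]
The same argument applies to the density, by \eqref{D1}. Using countably many test functions, we conclude that $\rho(t)\rightharpoonup\rho_0$ in $L^\gamma(\Omega)$ and $(\rho u)(t)\rightharpoonup\rho_0u_0$ in $L^{q_0}(\Omega)$, as $t\searrow0$ outside a null set.

Both parts of the energy are convex and weakly lower semicontinuous in $(\rho,\rho u)$, and $E(t)\le E_0$. So each of them converges to its initial value. In particular, $\rho(t)\to\rho_0$ in $L^\gamma(\Omega)$. If $v$ is a weak limit point of $(\sqrt\rho\,u)(t)$ in $L^2(\Omega)$, then $\sqrt{\rho_0}\,v=\rho_0u_0$ and $\|v\|_{L^2}\le\|\sqrt{\rho_0}\,u_0\|_{L^2}$. This forces $v=\sqrt{\rho_0}\,u_0$, and the convergence of the norms gives \eqref{INIT}.

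Finally, $\BB_H[\rho_\delta](t)\ge k(t)\int_\Omega H(\rho_{0,\delta}|\rho_\delta(t))$. By Fatou's Lemma,
\[
\int_0^Tk(t)\int_\Omega H\big(\rho_0\big|\rho(t)\big)\,dx\,dt\le\Lambda(T)<+\infty.
\]
Since $H(y|0)=+\infty$ when $y>0$, the positivity statement follows.\hfill$\Box$

\subsection{Proof of Theorem~\ref{CAP}}
When $N\in\{2,3\}$, condition \eqref{GAMMA} reduces to $\gamma>1$. The Caputo derivative corresponds to $\kappa=0$ and $J(s)=\alpha s^{-1-\alpha}/\Gamma(1-\alpha)$. So \eqref{SA} holds and $k>0$ everywhere, and Theorems~\ref{MAIN} and~\ref{PROP} apply. By \eqref{EN},
\[
\int_0^Ta(u,u)\le E_0\int_0^Tk=\frac{E_0\,T^{1-\alpha}}{\Gamma(2-\alpha)}
\]
for a.e. $T$, and hence for all $T$ by continuity. This is \eqref{MEAN}.\hfill$\Box$

\subsection{Proof of Theorem~\ref{SUM}}
We apply Theorems~\ref{MAIN} and~\ref{PROP} with $\kappa=1$ and $J(s)=\beta\alpha s^{-1-\alpha}/\Gamma(1-\alpha)$, for which \eqref{SA} is satisfied.\hfill$\Box$

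\subsection{Proof of Theorem~\ref{TEMP}}
Both kernels are smooth, decreasing, integrable on $(0,1)$ and infinitesimal at infinity. Hence $J:=-k'$ satisfies the first condition in \eqref{SA}. For the tempered kernel, $J(s)\ge\alpha e^{-\beta}s^{-1-\alpha}$ on $(0,1]$. In the other case we choose $\alpha\in(0,1)$ with $\varpi([\alpha,1))>0$, and then
\[
J(s)\ge s^{-1-\alpha}\int_{[\alpha,1)}\frac\sigma{\Gamma(1-\sigma)}\,d\varpi(\sigma)\qquad\text{for all }s\in(0,1].
\]
Thus \eqref{SA} holds, and the claim follows from Theorems~\ref{MAIN} and~\ref{PROP}.\hfill$\Box$

\end{document}
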